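\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Exm}{Example}[section]
\newtheorem{Dfn}{Definition}[section]
\newtheorem{Rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The exact range of stability of the principal Dirichlet eigenfunction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given bounded domains $V\subseteq W$, we ask when the principal Dirichlet eigenfunctions satisfy $\varphi_V\lesssim\varphi_U\lesssim\varphi_W$ uniformly over all domains $U$ between $V$ and $W$. Chao and Saloff-Coste proved this when $V$ and $W$ are inner uniform and close to each other, and left open how close they must be. We give a necessary and sufficient condition. It compares the principal eigenvalues of $V$ and $W\setminus V$ and, when these agree, the boundary fluxes of the two eigenfunctions. It applies to John domains in Dirichlet spaces, to all bounded domains in $\R^n$ that are star-shaped about an interior point, and to all bounded planar domains. For $W=cV$ we identify the optimal $c$, and we show that the comparison constants are $1+O(c-1)$. For convex domains of eccentricity $K$ and operators of ellipticity $\Lambda$, the optimal $\log c$ has order $(K^{2/3}+K\sqrt{\Lambda^2-1})^{-1}$.
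\end{abstract}

{\small {\it AMS 2020 subject classifications}: Primary 31C25, 35B51, 35P15; Secondary 35J25, 60J60}

\tableofcontents

\section{Introduction}

Let $U\subseteq\R^n$ be a bounded domain, let
$$\lambda_U=\min\Big\{\int_U|\nabla f|^2dx:\ f\in W^{1,2}_0(U),\ \|f\|_2=1\Big\},$$
and let $\varphi_U$ be the positive minimizer, extended by zero. The eigenvalue is monotone in $U$. The eigenfunction is not, but it may be monotone up to constants. Given $V\subseteq W$, we ask whether
\begin{equation}\label{main}
\varphi_V\lesssim\varphi_U\lesssim\varphi_W\qquad\text{for all domains $U$ with }V\subseteq U\subseteq W,
\end{equation}
with constants independent of $U$.

Chao and Saloff-Coste \cite[Theorem 1.1]{CS} proved \eqref{main} when $V$ is inner uniform and star-shaped, $W=cV$, and $c$ is close enough to $1$. Their lower bound also uses a hypothesis on the volume of the boundary layers of $V$. They allow larger $c$ under extra assumptions on $U$, and they prove analogues in Dirichlet spaces. In \cite{CS2} they treat small perturbations of thin boxes and annular domains. After Theorem 2.1 of \cite{CS} they point out that the comparison fails for large $c$, and they leave the optimal $c$ open.

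We determine the exact range of validity of \eqref{main} and remove the regularity hypotheses. We work in the setting of \cite{CS}, with a Dirichlet form $(\E,\F)$ and its generator $\LL$ (Section \ref{space}). For the Laplacian, $\E(f)=\int|\nabla f|^2$ and $\F_0(W)=W^{1,2}_0(W)$. Put
\begin{equation}\label{star}
\lambda^*(V,W)=\inf\{\E(f):\ f\in\F_0(W),\ f=0\text{ a.e. on }V,\ \|f\|_2=1\},
\end{equation}
with $\inf\varnothing=\infty$. For smooth domains this is the principal eigenvalue of $W\setminus\overline V$.

\begin{Dfn}\label{stable}
The pair $(V,W)$ is \emph{stable} if either $\lambda^*(V,W)>\lambda_V$, or $\lambda^*(V,W)=\lambda_V$ and each minimizer $\psi\ge0$ of \eqref{star} satisfies, for some $C<\infty$,
\begin{equation}\label{flux}
(\LL+\lambda_V)\psi\le C(\LL+\lambda_V)\varphi_V\qquad\text{weakly in }W.
\end{equation}
\end{Dfn}

For smooth domains, \eqref{flux} says that on $W\cap\partial V$ the normal derivative of $\psi$ from outside is at most $C$ times that of $\varphi_V$ from inside. We call $V\subseteq\R^n$ \emph{star-shaped} if $tV\subseteq V$ for $0<t\le1$. For the Laplacian our results give the following.

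\begin{Theo}\label{sample}
Let $n\ge2$, let $V\subseteq\R^n$ be a bounded star-shaped domain, and put $\rho=\sup_V|x|$. Suppose that
$$\text{\rm(i)}\ \ B(0,\rho/K)\subseteq V\qquad\text{or}\qquad\text{\rm(ii)}\ \ V\text{ is a $K$-John domain (Definition \ref{johndef}).}$$
Let $U$ denote an arbitrary domain with $V\subseteq U\subseteq cV$.
\begin{enumerate}
\item If $1\le c\le c_1$, then with $C=C(n,K,c_1)$,
$$(1-C(c-1))\,\varphi_V\le\varphi_U\le(1+C(c-1))\,\varphi_{cV}.$$
\item There is exactly one $c_*>1$ with $\lambda^*(V,c_*V)=\lambda_V$. The bound $\varphi_U\gtrsim\varphi_V$ holds uniformly in $U$ if $c<c_*$ and fails if $c>c_*$. For $c=c_*$ it holds if and only if $(V,c_*V)$ is stable. In case {\rm(ii)}, for all $c<c_*$,
$$\varphi_U\ge C^{-1}(1-c/c_*)^b\,\varphi_V,$$
where $b$ and $C$ depend only on $n$ and $K$.
\item We have $\log c_*\ge(\lambda_V\rho^2)^{-1/3}$. If $\log c\le\frac12(\lambda_V\rho^2)^{-1/3}$, then $\varphi_U\ge C^{-1}\varphi_V$ with $C=C(n,K)$.
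\end{enumerate}
\end{Theo}

Every bounded star-shaped domain containing the origin satisfies (i) for some $K$, whatever its boundary. Every bounded inner uniform domain satisfies (ii). The order $c-1$ in part 1 is optimal, since $\|\varphi_V\|_\infty=c^{n/2}\|\varphi_{cV}\|_\infty$. The exponent $1/3$ in part 3 is optimal by Example \ref{sector}. The other main results are as follows.
\begin{enumerate}
\item Theorem \ref{criterion} shows that, for \emph{arbitrary} bounded domains $V\subseteq W$, stability is equivalent to $\inf_U\ip{\varphi_U}{\varphi_V}>0$.
\item Theorem \ref{compare} gives the upper bound in \eqref{main}, and turns this integral bound into the pointwise lower bound, for a class of \emph{admissible} domains. The class contains John domains, the domains in (i), and all bounded planar domains. With $U$ in the role of the admissible domain, it also covers \cite[Theorem 1.1(1)]{CS}.
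\item Theorem \ref{john} gives a quantitative lower bound for John domains in the whole range $\lambda^*>\lambda_V$. No outer domain and no hypothesis on boundary layers are needed.
\item Theorem \ref{convex} finds the order of the optimal constant $c(n,\Lambda,K)$ in \cite[Theorem 2.1]{CS}.
\end{enumerate}

We comment on the tools and on earlier work. First, $\lambda^*$ is known to control spectral stability when it is large. See Daners \cite{Dan} for convergence, and Colbois, Girouard and Iversen \cite{CGI} for estimates of eigenvalues and eigenspaces. Normal derivatives at a junction are known to govern the splitting of a double eigenvalue of a dumbbell \cite{AFT}. Our proof that \eqref{flux} is necessary uses no asymptotic expansion. It builds the bad domain from an obstacle problem, and then approximates a quasi-open set by open sets in the standard way \cite{BB}.

Second, \cite{CS} relies on the intrinsic ultracontractivity estimates of \cite{LS}. We use a resolvent estimate instead. It comes from Chung's proof \cite{Ch} of the Cranston--McConnell inequality \cite{CM}, and it is a form of Murata's semismall perturbation property \cite{Mu}. Closely related boundary estimates are known for planar domains \cite{BD}, for domains bounded by graphs \cite{BaBu,Da}, and for John domains \cite{Ai,ABM}. We claim no novelty for the qualitative content of Proposition \ref{classes} and Lemma \ref{carleson}. We prove them because we need control of the constants. Inequality \eqref{rosen} is of the type used in \cite{DS}.

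Third, the exponent $1/3$ comes from averaging the square of a function over dilations, using the convexity inequality for gradients \cite[Theorem 7.8]{LiLo}.

Two questions are left open. We do not characterize the domains for which the pointwise estimates hold, although Example \ref{plane} shows that some hypothesis is needed in $\R^3$. Also, the best $\gamma$ in $\log c_*\ge\gamma(\lambda_V\rho^2)^{-1/3}$ is only shown to lie between $1$ and $1.39$.

Section \ref{examples} contains examples and Section \ref{prelim} the preliminaries. The general theorems are proved in Section \ref{proofs}. Theorems \ref{sample} and \ref{convex} are proved in Section \ref{dilation}, and the Appendix contains the counterexample in $\R^3$.

\section{Examples}\label{examples}

\begin{Exm}[Balls and sectors]\label{sector}
Let $V$ be the unit ball, or a sector $\{t\omega:0<t<1,\ \omega\in\Sigma\}$ over a cap $\Sigma\subseteq\mathbb S^{n-1}$ of radius at most $\pi/2$. For the ball put $\Sigma=\mathbb S^{n-1}$. Let $\Theta$ be the principal eigenfunction of $\Sigma$, and put $\nu=(\lambda_\Sigma+(n-2)^2/4)^{1/2}$. Write $j_{\nu,k}$ for the $k$th positive zero of $J_\nu$. The function
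$$\Phi(t\omega)=t^{1-n/2}J_\nu(j_{\nu,1}t)\Theta(\omega)$$
is a Dirichlet eigenfunction of $cV$ for $c=j_{\nu,2}/j_{\nu,1}$. Its positive and negative parts are principal eigenfunctions of $V$ and of $cV\setminus\overline V$. Hence $c_*=j_{\nu,2}/j_{\nu,1}$. Moreover $(\Delta+\lambda_V)\Phi_-=(\Delta+\lambda_V)\Phi_+$ in $c_*V$, so \eqref{flux} holds. Therefore
$$\text{\eqref{main} holds with $W=cV$}\iff c\le j_{\nu,2}/j_{\nu,1}.$$
For a ball in $\R^3$ the condition is $c\le2$.

The classical asymptotics $j_{\nu,k}=\nu+2^{-1/3}|a_k|\nu^{1/3}+O(\nu^{-1/3})$, where $a_k$ are the zeros of the Airy function, show that as the cap shrinks
$$\lambda_V^{1/3}\log c_*\to2^{-1/3}(|a_2|-|a_1|)=1.388\ldots$$
\end{Exm}

\begin{Exm}[The endpoint]
Let $V\ni0$ be bounded and convex, and let $c=c_*$. Then $\psi=\varphi_{cV\setminus\overline V}$. If $V$ is smooth, then $|\nabla\psi|\lesssim1\lesssim|\nabla\varphi_V|$ on $\partial V$ by Hopf's lemma. So \eqref{main} holds exactly for $c\le c_*$.

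If $V$ is a polytope, every point of $\partial V$ is touched from outside by a ball of fixed radius. Thus $|\nabla\psi|\gtrsim1$ on the faces. On the other hand, $|\nabla\varphi_V|\to0$ at an edge, because the dihedral angle is less than $\pi$. So \eqref{flux} fails, and \eqref{main} holds exactly for $c<c_*$.
\end{Exm}

\begin{Exm}[Uniformly elliptic operators]\label{elliptic}
Let $\LL=\operatorname{div}(a\nabla)$ on $\R^n$, $n\ge2$, where $a$ is symmetric and measurable and $\Lambda^{-1}I\le a\le\Lambda I$. Consider convex domains with $B(x,s)\subseteq V\subseteq B(x,Ks)$ for some $x$ and $s$, dilated about any point of $\overline V$. Let $\bar c(n,\Lambda,K)$ be the supremum of those $c$ for which \eqref{main} holds with $W=cV$, uniformly over all such $\LL$ and $V$. Theorem 2.1 of \cite{CS} states that $\bar c>1$.
\end{Exm}

\begin{Theo}\label{convex}
For all $\Lambda,K\ge1$, with implied constants depending only on $n$,
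$$\log\bar c(n,\Lambda,K)\asymp\frac1{K^{2/3}+K\sqrt{\Lambda^2-1}}.$$
\end{Theo}

\begin{Exm}[Arbitrary domains]\label{plane}
Proposition \ref{classes} and Theorems \ref{compare} and \ref{criterion} give a complete answer in the plane. \emph{For any $\LL$ as in Example \ref{elliptic} and any bounded domains $V\subseteq W\subseteq\R^2$, the upper bound in \eqref{main} holds, and the lower bound holds if and only if $(V,W)$ is stable.}

This is false in $\R^3$. By the Appendix, there is a bounded domain $W$ such that $\varphi_V/\varphi_W$ is unbounded whenever $V$ is $W$ with a closed ball removed. Both bounds in \eqref{main} then fail, although the pair is stable if the ball is small.
\end{Exm}

\section{Preliminaries}\label{prelim}

\subsection{The Dirichlet space}\label{space}

Let $(X,d,\mu,\E,\F)$ be a connected, strictly local, regular Dirichlet space. We assume that its intrinsic distance $d$ is a complete metric inducing the topology. Then $X$ is a length space with compact closed balls. We assume volume doubling and the Poincar\'e inequality up to a scale $R\in(0,\infty]$, with constants $D_0$ and $P_0$. These are Assumptions 1 and 2 of \cite{CS}. A finite $R$ may be multiplied by any fixed factor, at the cost of changing $D_0$ and $P_0$. All constants may depend on $D_0$ and $P_0$. In Example \ref{elliptic}, $R=\infty$ and $d$ is comparable to the Euclidean distance.

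Write $\E(f)=\E(f,f)$ and $\E_1=\E+\ip{\cdot}{\cdot}$, and let $[v]_B$ be the mean of $v$ over $B$. For an open or quasi-open set $\Omega$, let $\F_0(\Omega)$ consist of the $f\in\F$ whose quasi-continuous version vanishes q.e.\ off $\Omega$. Let $\lambda_\Omega$ be the bottom of the spectrum of $\E$ on $\F_0(\Omega)$. For open $\Omega$, we write $p_\Omega$ and $P^\Omega_t$ for the Dirichlet heat kernel and semigroup, and $\tau_\Omega$ for the exit time of the diffusion $X_t$. We refer to \cite{FOT} for these notions.

The parabolic Harnack inequality holds, heat kernels are continuous, and for $s\le R$ we have the standard estimates \cite{St,HS}
\begin{align}
p_X(s^2,x,y)&\lesssim\mu(B(x,s))^{-1}e^{-d(x,y)^2/(Cs^2)},\label{UE}\\
p_{B(x,2s)}(t,y,z)&\gtrsim\mu(B(x,s))^{-1},\qquad y,z\in B(x,s),\ \ s^2/2\le t\le s^2.\label{LE}
\end{align}
If $U$ is a bounded domain, then $\F_0(U)$ embeds compactly in $L^2$, $\lambda_U$ is simple, and $\varphi_U$ is positive and continuous on $U$. For $r\le R$, the eigenfunction expansion and a cutoff function give
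\begin{equation}\label{sup}
\varphi_U(x)^2\lesssim\frac{e^{\lambda_Ur^2}}{\mu(B(x,r))},\qquad\text{and}\qquad\lambda_U\lesssim r^{-2}\ \text{ if $U$ contains a ball of radius $r$.}
\end{equation}
Differentiating $e^{-\lambda_Ut}\varphi_U\le P^X_t\varphi_U$ at $t=0$ gives
\begin{equation}\label{sub}
\E(\varphi_U,f)\le\lambda_U\ip{\varphi_U}{f},\qquad0\le f\in\F.
\end{equation}

\subsection{Admissible domains}

Let $D$ be a bounded domain and let $B=B(o,r)$, where $B(o,2r)\subseteq D$ and $r\le R$. Put
$$\alpha=r^{-2},\qquad G=\int_0^\infty e^{-\alpha t}P^D_t\,dt,\qquad g=\alpha G\one_B.$$
A \emph{supersolution} is a continuous $v\ge0$ on $D$ with $e^{-\alpha t}P^D_tv\le v$ for all $t$. Examples are $Gf$ for bounded $f\ge0$, and $\varphi_U$ for $U\supseteq D$. We use the domination principle: if $f\ge0$ and a supersolution dominates $Gf$ on $\{f>0\}$, then it dominates $Gf$ on $D$. Together with \eqref{LE}, this gives for every supersolution $v$
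\begin{gather}
\inf_{B(x,s)}v\gtrsim[v]_{B(x,s)}\qquad\text{if }B(x,2s)\subseteq D\text{ and }s\lesssim r,\label{WH}\\
0<g\le1,\qquad g\gtrsim1\text{ on }B,\qquad v\ge(\inf_Bv)\,g\text{ on }D.\label{dom}
\end{gather}

\begin{Dfn}
For $j\ge0$ let
$$D_j=\{x\in D:2^{-j-2}<g(x)<2^{-j+1}\},\qquad t_j=\min\{r^2,\ \sup_x\mathbb E^x\tau_{D_j}\}.$$
We call $D$ \emph{admissible} if $\sum_jt_j<\infty$ for some $B$. We call it \emph{$A$-admissible} if, for some $B$, we have $D\subseteq B(o,Ar)$ and $t_j\le Ar^2(1+j)^{-2}$ for all $j$.
\end{Dfn}

\begin{Dfn}\label{johndef}
Let $D\ne X$ be a bounded domain and put $\delta(x)=d(x,X\setminus D)$. We call $D$ a \emph{$K$-John domain} with center $o$, where $K\ge1$, if each $x\in D$ is joined to $o$ by a curve in $D$ whose points $z$ satisfy $\delta(z)\ge d(x,z)/K$. We then take $r=\delta(o)/2$ and assume $r\le R$.
\end{Dfn}

A bounded inner uniform domain is a John domain, with $K$ depending only on its inner uniformity constants. Indeed, one takes for $o$ a point with $\delta(o)$ comparable to the inner diameter \cite[Proposition 3.1]{CS}.

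\begin{Lemma}\label{chain}
Let $D$ be a $K$-John domain, $x\in D$ and $0<s\le r$. There is a ball $B'\subseteq B(x,s)\cap D$ of radius $s/(4K)$ such that every supersolution satisfies
$$\inf_{B'}v\gtrsim(s/r)^a\inf_Bv,\qquad[v]_{B'}\lesssim(r/s)^a\inf_Bv.$$
The exponent $a>0$ and the implied constants depend only on $K$.
\end{Lemma}

\begin{proof}
Write $B_z=B(z,\delta(z)/2)$, so that $B_o=B$. On a John curve from a point $y$ we have $\delta(z)\asymp\delta(y)+d(y,z)$ and $\delta(z)\lesssim r$. By doubling, the part of the curve where $\delta\asymp2^k\delta(y)$ is covered by boundedly many balls $B(z,\delta(z)/8)$ centered on the curve. Hence $y$ is linked to $o$ by a chain of at most $C\log(Cr/\delta(y))$ such balls, in which consecutive balls meet. For consecutive centers $z,z'$, the set $B_z\cap B_{z'}$ contains a ball of comparable radius. So $\inf_{B_z}v\asymp\inf_{B_{z'}}v$ by \eqref{WH}. Therefore
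$$(\delta(y)/r)^{a'}\inf_Bv\lesssim\inf_{B_y}v\lesssim(r/\delta(y))^{a'}\inf_Bv$$
for some $a'=a'(K)$.

Let $y$ be a point of the John curve from $x$ with $d(x,y)=s/2$, or let $y=o$ if there is none. Then $\delta(y)\ge s/(2K)$. Take $B'=B(y,s/(4K))\subseteq B_y$, and use \eqref{WH} and doubling to bound the mean.
\end{proof}

\begin{Prop}\label{classes}
\begin{enumerate}
\item A $K$-John domain is $A$-admissible with $A=A(K)$.
\item In Example \ref{elliptic}, a star-shaped domain with $B(0,\rho/K)\subseteq D\subseteq B(0,\rho)$ (Euclidean balls) is $A$-admissible with $o=0$ and $A=A(n,\Lambda,K)$.
\item In Example \ref{elliptic} with $n=2$, every bounded domain is admissible.
\end{enumerate}
\end{Prop}

\begin{proof}
1. Let $s=Cr2^{-j/a}$ with $C$ large. For all but boundedly many $j$ we have $s\le r$. Given $x\in D_j$, Lemma \ref{chain} provides a ball $B'\subseteq B(x,s)$ on which $g\ge2^{-j+1}$. By \eqref{LE}, $\mathbb P^x(\tau_{D_j}\le s^2)\ge\mathbb P^x(X_{s^2}\in B')\gtrsim1$. The Markov property gives $t_j\lesssim s^2\lesssim r^24^{-j/a}$.

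For parts 2 and 3 we use the known bound
\begin{equation}\label{torsion}
\sup_x\mathbb E^x\tau_\Omega\lesssim1/\lambda_\Omega\qquad\text{for open }\Omega\subseteq\R^n.
\end{equation}
To see it, note that $p_\Omega(2t,x,x)\le e^{-\lambda_\Omega t}p_X(t,x,x)$. Split $\int p_\Omega(t,x,y)\,dy$ at $|x-y|=M\sqrt t$. By \eqref{UE} and Cauchy--Schwarz, for large $M$,
$$\mathbb P^x(\tau_\Omega>t)\le\tfrac14+CM^{n/2}e^{-\lambda_\Omega t/2}.$$
This is at most $\frac12$ for some $t\asymp1/\lambda_\Omega$, and the Markov property gives \eqref{torsion}.

2. Take $r\asymp\rho$. Then $B$ contains the Euclidean ball of radius $\sigma\rho$ about $0$, where $\sigma=\sigma(\Lambda,K)\in(0,1)$. Let $f\in C_c^\infty(D)$. Test $(\alpha-\LL)g\ge0$ against $f^2/g$ and use $\|f\|_2\lesssim\rho\|\nabla f\|_2$. This gives
$$\int f^2|\nabla\log g|^2\lesssim\int|\nabla f|^2.$$
Since $D$ is star-shaped, the same bound applies to $f(\cdot/t)$ for $\sigma\le t\le1$. Hence $I(t)=\int f(x)^2\log g(tx)\,dx$ satisfies
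$$|I'(t)|\le\rho\int f(x)^2|\nabla\log g|(tx)\,dx\lesssim\rho\|f\|_2\|\nabla f\|_2.$$
By \eqref{dom}, $|I(\sigma)|\lesssim\|f\|_2^2$. Therefore
\begin{equation}\label{rosen}
\int f^2\log(1/g)\lesssim\rho\|f\|_2\|\nabla f\|_2.
\end{equation}
Taking $f$ supported in $D_j$ gives $\lambda_{D_j}\gtrsim j^2/\rho^2$ for $j\ge2$. Now apply \eqref{torsion}.

3. By \eqref{torsion} and the Faber--Krahn inequality, $\sum_jt_j\lesssim\sum_j|D_j|\le3|D|$.
\end{proof}

\section{Proofs of main results}\label{proofs}

\subsection{Pointwise bounds for $\varphi_U$}

In this subsection $D$ is $A$-admissible and constants may depend on $A$. If $D$ is merely admissible, the same statements and proofs hold with constants depending on $D$.

\begin{Lemma}\label{carleson}
If $U\subseteq D$ is a domain, then $\varphi_U\le C\mu(B)^{-1/2}g$. The constant $C$ depends only on $A$ and an upper bound on $\lambda_Ur^2$.
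\end{Lemma}

\begin{proof}
Let $E_j=\{2^{-j-1}\le g\le2^{-j}\}\subseteq D_j$. Let $Y$ be the diffusion killed on leaving $D$ and at rate $\alpha$. Then $g(Y_t)$ is a nonnegative supermartingale.

Started in $E_j$, the process dies or leaves $D_j$ in mean time at most $t_j$. If it leaves $D_j$ alive, then $g$ equals $2^{-j+1}$ or $2^{-j-2}$ at that time. By optional stopping, the first value has probability at most $\frac12$. From the second value, the probability of reaching $E_j$ is at most $\frac12$. So $Y$ returns to $E_j$ after leaving $D_j$ with probability at most $\frac34$. It follows that $G\one_{E_j}\le4t_j$. By domination $G\one_{E_j}\le2^{j+3}t_jg$, and so
\begin{equation}\label{chung}
G(g\one_{E_j})\le8t_jg.
\end{equation}
In particular $Gg\lesssim r^2g$.

Choose $N$ with $8(\alpha+\lambda_U)\sum_{j\ge N}t_j\le\frac12$. Put $S=\{g\le2^{-N}\}$ and $Tf=(\alpha+\lambda_U)G(\one_Sf)$. Then $Tg\le g/2$ by \eqref{chung}. The function $u=\varphi_U$ satisfies $u\le(\alpha+\lambda_U)Gu$. Off $S$ we have $u\le2^N\|u\|_\infty g$. Hence $u\le Mg+Tu$, where $M\le C\mu(B)^{-1/2}$ by \eqref{sup} and doubling. Iterating,
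$$u\le2Mg+T^{k+1}u.$$
By the symmetry of $G$,
$$\ip{T^{k+1}u}{g}\le C\ip{\one_ST^ku}{g}=C\ip{\one_Su}{T^kg}\le C2^{-k}\ip ug\to0.$$
Thus $u\le2Mg$ almost everywhere, and everywhere by continuity on $U$.
\end{proof}

\begin{Lemma}\label{doeblin}
We have $\varphi_D\asymp\mu(B)^{-1/2}g$. There is $\theta=\theta(A)>0$ such that, for bounded $f\ge0$,
$$(\alpha+\lambda_D)Gf\ge\theta\ip f{\varphi_D}\varphi_D.$$
\end{Lemma}

\begin{proof}
The upper bound for $\varphi_D$ follows from Lemma \ref{carleson} and \eqref{sup}. It implies
$$\int_B\varphi_D=(\alpha+\lambda_D)\ip{\varphi_D}{G\one_B}\ge\ip{\varphi_D}g\gtrsim\mu(B)^{1/2}.$$
Now \eqref{WH} and \eqref{dom} give the lower bound. Applied to $Gf$, they give
$$\alpha Gf\gtrsim\alpha[Gf]_B\,g=\mu(B)^{-1}\ip fg\,g\gtrsim\ip f{\varphi_D}\varphi_D.\qedhere$$
\end{proof}

\begin{Theo}\label{compare}
Let $U$ be a bounded domain. Put $m=\ip{\varphi_U}{\varphi_D}$ and $\varepsilon=r^2|\lambda_U-\lambda_D|$.
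\begin{enumerate}
\item If $U\supseteq D$, then $\varepsilon\lesssim1$ and $\displaystyle\frac{\theta m}{\theta+\varepsilon}\le\inf_D\frac{\varphi_U}{\varphi_D}\le m$.
\item If $U\subseteq D$ and $\varepsilon\le\varepsilon_0$, then $\varphi_U\le(1+C\varepsilon)\varphi_D$ and $m\ge1-C\varepsilon$, where $C=C(A,\varepsilon_0)$.
\end{enumerate}
\end{Theo}

\begin{proof}
Define $\Pi h=(\alpha+\lambda_D)\varphi_D^{-1}G(\varphi_Dh)$. Then $\Pi1=1$, and $\Pi h\ge\theta\int h\varphi_D^2$ for $h\ge0$. Let $w=\varphi_U/\varphi_D$ on $D$, so that $\int w\varphi_D^2=m\le1$.

1. By \eqref{sup}, $\varepsilon\le r^2\lambda_D\lesssim1$. Let $i=\inf w\le m$. Since $\varphi_U\ge(\alpha+\lambda_U)G\varphi_U$, we have
$$(1+\varepsilon)w\ge\Pi w=i+\Pi(w-i)\ge i+\theta(m-i).$$
Take the infimum on the left.

2. By Lemmas \ref{carleson} and \ref{doeblin}, $M=\sup w\le C$. This time
$$w\le(1+\varepsilon)\Pi w\le(1+\varepsilon)\big(M-\theta(M-m)\big).$$
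Hence $\theta(M-m)\le\varepsilon M$, and so $M\le1+C\varepsilon$. Finally, $1=\int\varphi_U^2\le Mm$.
\end{proof}

\begin{Cor}\label{close}
Let $V\subseteq W$ be $A$-admissible, with radii $r_V$ and $r_W$. Suppose that $\varepsilon=\max\{r_V,r_W\}^2(\lambda_V-\lambda_W)\le\varepsilon_0$. Then every domain $U$ between $V$ and $W$ satisfies
$$(1-C\varepsilon)\varphi_V\le\varphi_U\le(1+C\varepsilon)\varphi_W,\qquad C=C(A,\varepsilon_0).$$
\end{Cor}

\begin{proof}
Part 2 of the theorem gives the upper bound. It also gives $\|\varphi_U-\varphi_W\|_2^2\lesssim\varepsilon$ and $\|\varphi_V-\varphi_W\|_2^2\lesssim\varepsilon$. Thus $1-\ip{\varphi_U}{\varphi_V}=\frac12\|\varphi_U-\varphi_V\|_2^2\lesssim\varepsilon$. Now apply part 1 with $D=V$.
\end{proof}

\subsection{The exact criterion for the lower bound}

\begin{Theo}\label{criterion}
Assume that points of $X$ have zero capacity, as they do in $\R^n$ for $n\ge2$. Let $V\subseteq W$ be any bounded domains, and let
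$$m(V,W)=\inf\{\ip{\varphi_U}{\varphi_V}:\ U\text{ a domain},\ V\subseteq U\subseteq W\}.$$
Then $m(V,W)>0$ if and only if $(V,W)$ is stable. If $V$ is admissible, this is equivalent to the lower bound in \eqref{main}.
\end{Theo}

The hypothesis on points is used only when $\lambda^*=\lambda^*(V,W)$ is less than $\lambda_V$. Put
$$\HH=\{f\in\F_0(W):f=0\text{ a.e. on }V\},\qquad\N(f,h)=\lambda_V\ip fh-\E(f,h).$$
Then \eqref{flux} means that $\N(\psi,f)\le C\N(\varphi_V,f)$ for all $0\le f\in\F_0(W)$. By strict locality, $\HH$ and $\F_0(V)$ are orthogonal in $L^2$ and for $\E$. Hence $\N(\varphi_V,\cdot)$ vanishes on both spaces. It is a positive functional by \eqref{sub}.

A positive continuous linear functional $\Psi$ on $\F_0(W)$ is given by integrating quasi-continuous versions against a measure that charges no set of zero capacity \cite[Sections 2.2 and 4.4]{FOT}. Consequently, for quasi-continuous $0\le w\in\F_0(W)$,
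\begin{equation}\label{null}
\Psi(w)=0\quad\Longrightarrow\quad\Psi=0\text{ on }\F_0(\{w>0\}).
\end{equation}

\begin{Lemma}\label{approx}
Let $w\in\F_0(W)$ be quasi-continuous with $w\ge\varphi_V$, and let $Q=\{w>0\}$. Suppose that $\lambda_Q<\lambda_V$ and that one of the following holds:
\begin{enumerate}
\item[(a)] every component of $W\setminus\overline V$ has principal eigenvalue at least $\lambda_V$;
\item[(b)] $Q=V\cup\Omega$ for a component $\Omega$ of $W\setminus\overline V$.
\end{enumerate}
Then there is a normalized minimizer $u\ge0$ for $\lambda_Q$ with $m(V,W)\le\ip u{\varphi_V}$.
\end{Lemma}

\begin{proof}
We may choose the version of $w$ so that $V\subseteq Q\subseteq W$. By quasi-continuity, there are open sets $O_k\subseteq W$ with capacity tending to $0$ such that $Q\cup O_k$ is open. In case (b) we choose them as follows. Since $W$ is connected, there is a point $\xi\in W\cap\partial\Omega$, and necessarily $\xi\in\overline V$. Take $O_k=B(\xi,1/k)$ for large $k$. Then $Q\cup O_k$ is connected.

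Let $U_k$ be a component of $Q\cup O_k$ with $\lambda_{U_k}=\lambda_{Q\cup O_k}\le\lambda_Q$. Then $U_k\supseteq V$. In case (a) this is because otherwise $U_k\subseteq W\setminus\overline V$, which contradicts $\lambda_Q<\lambda_V$.

Along a subsequence, $\varphi_{U_k}\to u$ in $L^2$ and weakly in $\F$, and $\E(u)\le\lambda_Q$. By \eqref{sup}, $\varphi_{U_k}\le M$ for some $M$ independent of $k$. Let $e_k$ be the $1$-equilibrium potential of $O_k$, so that $\E_1(e_k)\to0$. The functions $(\varphi_{U_k}-Me_k)_+$ belong to $\F_0(Q)$, are bounded in $\F$, and converge to $u$ in $L^2$. Hence $u\in\F_0(Q)$, and $u$ is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The last assertion follows from part 1 of Theorem \ref{compare}.

\emph{Stability implies $m(V,W)>0$.} Suppose that $u_k=\varphi_{U_k}$ satisfies $\ip{u_k}{\varphi_V}\to0$. Since $\E(u_k)\le\lambda_V$, a subsequence converges in $L^2$ and weakly in $\F_0(W)$ to some $\psi\ge0$. We have $\|\psi\|_2=1$, $\psi\in\HH$ and $\E(\psi)\le\lambda_V$. By stability, $\lambda^*=\lambda_V$, and $\psi$ is a minimizer satisfying \eqref{flux}. Using \eqref{sub} and $\varphi_V\in\F_0(U_k)$,
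$$(\lambda_V-\lambda_{U_k})\ip{u_k}\psi\le\N(\psi,u_k)\le C\N(\varphi_V,u_k)=C(\lambda_V-\lambda_{U_k})\ip{u_k}{\varphi_V}.$$
For large $k$ we have $\lambda_{U_k}<\lambda_V$, since equality forces $u_k=\varphi_V$. Dividing and letting $k\to\infty$ gives $1\le0$, a contradiction.

\emph{If $\lambda^*<\lambda_V$, then $m(V,W)=0$.} If (a) holds, let $\psi\ge0$ minimize \eqref{star}. Otherwise let $\psi=\varphi_\Omega$ for a component $\Omega$ of $W\setminus\overline V$ with $\lambda_\Omega<\lambda_V$. In both cases $\psi\in\HH$, and Lemma \ref{approx} applies to $w=\varphi_V+\psi$. Since $\N(\varphi_V,w)=0$, \eqref{null} gives
$$0=\N(\varphi_V,u)=(\lambda_V-\lambda_Q)\ip u{\varphi_V}.$$

\emph{If $\lambda^*=\lambda_V$ and \eqref{flux} fails, then $m(V,W)=0$.} Let $\psi\ge0$ be a minimizer for which \eqref{flux} fails for every constant. Fix $C>0$ and put $h=\psi-C\varphi_V$. The functional $\N(h,\cdot)$ vanishes on $\F_0(V)$ and on $\HH$, and it is strictly positive at some nonnegative function. Let $v$ solve the obstacle problem
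$$\min\{\E_1(v)-2\N(h,v):\ 0\le v\in\F_0(W)\}.$$
The minimum is negative, so $v\ne0$. By the variational inequality, $\Psi(f)=\E_1(v,f)-\N(h,f)$ is a positive functional, and $\Psi(v)=0$.

We claim that $\Psi(f)=0$ also for $f=\varphi_V$ and $f=\psi$. For $t>0$, the function $v-(v-tf)_+=\min\{v,tf\}$ lies in $\F_0(V)$ or in $\HH$. So $\N(h,\cdot)$ takes the same value at $v$ and at $(v-tf)_+$. By minimality,
$$\E_1(v)\le\E_1((v-tf)_+)\le\E_1(v-tf).$$
Letting $t\to0$ gives $\Psi(f)=\E_1(v,f)\le0$, which proves the claim.

Put $w=v+\varphi_V+\psi$ and $Q=\{w>0\}$. By \eqref{null}, $\Psi=0$ on $\F_0(Q)$. Moreover $\lambda_Q<\lambda_V$. Otherwise $\varphi_V$ and $\psi$ would both be minimizers for $\lambda_Q$, and then $\N(h,v)=0$, whereas $\N(h,v)=\E_1(v)>0$. Condition (a) holds because $\lambda^*=\lambda_V$. The function $u$ from Lemma \ref{approx} satisfies
$$(\lambda_V-\lambda_Q)\ip uh=\N(h,u)=\E_1(v,u)=(1+\lambda_Q)\ip uv\ge0.$$
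Hence $C\,m(V,W)\le C\ip u{\varphi_V}\le\ip u\psi\le1$. Since $C$ was arbitrary, $m(V,W)=0$.
\end{proof}

\subsection{A quantitative lower bound for John domains}

\begin{Theo}\label{john}
Let $V$ be a $K$-John domain and let $U\supseteq V$ be any bounded domain. Suppose that $\lambda^*(V,U)\ge\lambda_V+\kappa r^{-2}$ with $0<\kappa\le1$. Then
$$\varphi_U\ge C^{-1}\kappa^b\varphi_V,$$
where $b$ and $C$ depend only on $K$, $D_0$ and $P_0$.
\end{Theo}

\begin{proof}
Let $u=\varphi_U$ and $\eta=\sup_Vu$. Choose a Lipschitz cutoff $\zeta\ge0$ equal to $1$ on $V$, with $\|\zeta\|_2^2+r^2\E(\zeta)\lesssim\mu(B)$. The function $f=(u-\eta\zeta)_+$ lies in $\F_0(U)$ and vanishes on $V$. With $\lambda'=\lambda_V+\kappa r^{-2}\lesssim r^{-2}$, we get
$$\sqrt{\lambda'}\,(1-\eta\|\zeta\|_2)\le\sqrt{\lambda'}\,\|f\|_2\le\E(f)^{1/2}\le\sqrt{\lambda_V}+\eta\,\E(\zeta)^{1/2}.$$
Therefore $\eta\gtrsim\kappa\mu(B)^{-1/2}$.

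Next we bound $\eta$ in terms of $i=\inf_Bu$. Fix $x\in V$ and put $M(s)=\sup_{B(x,s)}u$. For $s\le r$, let $B'$ be the ball from Lemma \ref{chain} and let $S=\min\{s^2,\tau_{B(x,2s)}\}$. For $y\in B(x,s)\cap U$, optional stopping gives $u(y)\le e^{\lambda_Us^2}\mathbb E^yu(X_S)$. By \eqref{LE}, there is $\gamma=\gamma(K)\in(0,1)$ with
$$\mathbb E^y[M(3s)-u(X_S)]\ge\int_{B'}p_{B(x,2s)}(s^2,y,z)\,(M(3s)-u(z))\,d\mu(z)\ge\gamma\,(M(3s)-[u]_{B'}).$$
Since $\lambda_U\lesssim r^{-2}$, there is $s_0\asymp r$ such that, with $q=1-\gamma/2$,
$$M(s)\le qM(3s)+C(r/s)^ai\qquad\text{for }s\le s_0.$$
Also $M(s_0)\lesssim\mu(B)^{-1/2}$ by \eqref{sup}. Iterating and taking the supremum over $x$, we find
$$\eta\lesssim q^k\mu(B)^{-1/2}+3^{ka}i\qquad\text{for all }k\ge0.$$
Choose $k$ so that $q^k$ is a small multiple of $\kappa$. Then $i\gtrsim\kappa^b\mu(B)^{-1/2}$. Finally, \eqref{dom} and Lemma \ref{doeblin} give $u\ge ig\gtrsim\kappa^b\varphi_V$.
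\end{proof}

\begin{Rmk}
Suppose that $U\subseteq B(o,Cr)$ and $\mu(U\setminus V)\le\eta\mu(V)$. For $f$ as in \eqref{star} and $t\le r^2$, \eqref{UE} and doubling give
$$1\le t\E(f)+\ip{P^X_tf}f\le t\E(f)+C'(r^2/t)^{C'}\eta.$$
So the hypothesis holds with $\kappa=1$ once $\eta$ is small. This recovers \cite[Theorem 4.3]{CS}, with no dependence on the boundary layers of $V$.
\end{Rmk}

\section{The optimal dilation factor}\label{dilation}

In this section $V\subseteq\R^n$, $n\ge2$, is a bounded star-shaped domain, scaled so that $\rho=1$. Unless stated otherwise, the operator is the Laplacian. Write
$$\lambda^*(c)=\lambda^*(V,cV),\qquad\ell=\log c,\qquad L=\lambda_V^{1/3}.$$
Since $V$ lies in the unit ball, $L\ge j_{0,1}^{2/3}>1.79$.

\begin{Lemma}\label{mono}
The function $\lambda^*$ is a decreasing homeomorphism of $(1,\infty)$ onto $(0,\infty)$, and $\lambda^*(tc)\le t^{-2}\lambda^*(c)$ for $t\ge1$.
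\end{Lemma}

\begin{proof}
The open set $cV\cap\{|x|>1\}$ is nonempty, so $\lambda^*(c)<\infty$. Dilating a test function proves the inequality. As $c\downarrow1$ we have $|cV\setminus V|\to0$, so $\lambda^*(c)\to\infty$ by Faber--Krahn. It remains to prove continuity.

Let $c_k\downarrow c$ and let $\psi_k$ be minimizers. A subsequence converges in $L^2$ to a function vanishing on $V$. The functions $\psi_k(c_kx/c)\in W^{1,2}_0(cV)$ have the same limit. Hence $\lambda^*(c)\le\liminf\lambda^*(c_k)$.

Now let $\psi\ge0$ be a minimizer for $c$, and let $0\le f_k\in C_c^\infty(cV)$ converge to $\psi$ in $W^{1,2}$. Then $\min\{\psi,f_k\}\to\psi$ in $W^{1,2}$. Each of these functions vanishes on $V$ and is supported in $c'V$ for some $c'<c$. This gives continuity from the left.
\end{proof}

For $\Lambda\ge1$, define $c_\Lambda$ by $\lambda^*(c_\Lambda)=\Lambda^2\lambda_V$. The case $\Lambda=1$ defines $c_*$.

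For a function $f$ put $v(z,\omega)=e^{(n-2)z/2}f(e^z\omega)$ on $\R\times\mathbb S^{n-1}$, and set
$$N=\int v^2=\int\frac{f^2}{|x|^2},\qquad T=\int v_z^2,\qquad S=\int\Big(|\nabla_\omega v|^2+\tfrac{(n-2)^2}4v^2\Big).$$
If $N<\infty$, then $\|\nabla f\|_2^2=T+S$ and $\|f\|_2^2=\int e^{2z}v^2$. In particular $\|f\|_2^2\le c^2N$ when $f$ vanishes off $cV$. The next lemma shows that a function whose energy is not much above $\lambda_V$ has little radial energy.

\begin{Lemma}\label{radial}
If $f\in W^{1,2}_0(cV)$ and $N<\infty$, then for every $\Lambda\ge1$,
$$T\le\big(4L^2+L^3(\Lambda^2c^2-1)\big)N+\|\nabla f\|_2^2-\Lambda^2\lambda_V\|f\|_2^2.$$
\end{Lemma}

\begin{proof}
After cutting off near the origin and approximating, we may assume $f\in C_c^\infty(cV\setminus\{0\})$. Let $w(t)=2L^{3/2}t_+e^{-Lt}$. Then
$$\int w^2=1,\qquad\int(w')^2=L^2,\qquad\int e^{-2t}w^2=\Big(\frac L{L+1}\Big)^3\ge1-\frac3L.$$
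Define $F\ge0$ by
$$F(z,\omega)^2=\int v(s,\omega)^2\,w(s-z-\ell)^2\,ds.$$
Differentiate under the integral and apply Cauchy--Schwarz, letting the $z$-derivative fall on $w$. This gives $S(F)\le S$ and $T(F)\le L^2N$. Also $N(F)=N$ and $\int e^{2z}F^2\ge c^{-2}(1-3/L)\|f\|_2^2$.

The function on $\R^n$ corresponding to $F$ is supported in $\{tx/c:x\in\operatorname{supp}f,\ 0\le t\le1\}\subseteq V\cup\{0\}$. Since $N(F)<\infty$, it belongs to $W^{1,2}_0(V)$. Hence
$$\lambda_Vc^{-2}(1-3/L)\|f\|_2^2\le L^2N+S=L^2N+\|\nabla f\|_2^2-T.$$
Rearrange, and use
$$\lambda_V\big(\Lambda^2-c^{-2}(1-3/L)\big)\|f\|_2^2\le L^3(\Lambda^2c^2-1+3/L)N.\qedhere$$
\end{proof}

\begin{Prop}\label{third}
We have $\log c_\Lambda\ge\big(L+\sqrt{(\Lambda^2-1)L^3}\,\big)^{-1}$.
\end{Prop}

\begin{proof}
Let $c=c_\Lambda$ and let $f$ be a minimizer for $\lambda^*(c)$. For almost every $\omega$, the function $v(\cdot,\omega)$ vanishes outside an interval of length $\ell$. The one-dimensional Poincar\'e inequality gives $N<\infty$ and $T\ge\pi^2N/\ell^2$. By Lemma \ref{radial},
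$$\pi^2/\ell^2\le4L^2+L^3(c^2-1)+(\Lambda^2-1)L^3c^2.$$
We may assume $\ell\le1/L$. Since $L>1.79$, we then have $L(c^2-1)\le3.7$ and $c^2\le3.1$. So $\pi^2/\ell^2\le7.7L^2+3.1(\Lambda^2-1)L^3$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sample}]
By Proposition \ref{classes}, $V$ and $cV$ are $A$-admissible with $A=A(n,K)$ and with radii $r\asymp1$ and $cr$. In case (ii) we use here that $0\in\overline V$. In particular $L\asymp1$.

Part 1 is Corollary \ref{close}, since $\varepsilon=r^2\lambda_V(c^2-1)$. Part 2 follows from Lemma \ref{mono} and Theorems \ref{criterion} and \ref{john}, because $\lambda^*(V,U)\ge\lambda^*(c)\ge(c_*/c)^2\lambda_V$ for $c<c_*$. The bound on $c_*$ in part 3 is Proposition \ref{third}. Together with part 2, it gives the rest of part 3 in case (ii).

It remains to treat case (i) with $\ell\le1/(2L)$. Let $u=\varphi_U$ and $m=\ip u{\varphi_V}$. By Theorem \ref{compare}, it suffices to show that $m\gtrsim1$. Take $B=B(0,1/(2K))$ and $\eta=\sup_Bu$. Since $\varphi_V\gtrsim1$ on $B$, Harnack's inequality gives $\eta\lesssim m$. The function $f=(u-\eta)_+$ vanishes on $B$ and satisfies $\|\nabla f\|_2^2\le\lambda_V$ and $\|f\|_2^2\ge1-Cm$.

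Since $L(c^2-1)\le L(e^{1/L}-1)\le2$, Lemma \ref{radial} with $\Lambda=1$ gives $T\le6L^2N+Cm$. Therefore
$$\int v(z,\omega)v(z+\ell,\omega)=N-\tfrac12\|v(\cdot+\ell,\cdot)-v\|_2^2\ge N-\tfrac12\ell^2T\ge\tfrac14N-Cm.$$
On the other hand, part 1 gives $u(cx)\lesssim\varphi_{cV}(cx)\le\varphi_V(x)$. So the left side equals
$$c^{(n-2)/2}\int\frac{f(x)f(cx)}{|x|^2}\,dx\lesssim\int u(x)u(cx)\,dx\lesssim m.$$
Thus $1-Cm\le c^2N\lesssim m$, and $m\gtrsim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Place the center of dilation at the origin. The domains in question are uniformly John, so the upper bound in \eqref{main} holds uniformly for each $c$. We claim that $\bar c=\inf_Vc_\Lambda(V)$.

For any $\LL$, the ratio $\lambda^*(V,cV)/\lambda_V$ is at least $\Lambda^{-2}$ times the same ratio for the Laplacian. Equality holds when $a=\Lambda I$ on $V$ and $a=\Lambda^{-1}I$ elsewhere. If $c<\inf_Vc_\Lambda(V)$, then Lemma \ref{mono} and Theorem \ref{john} give a uniform lower bound. If $c>c_\Lambda(V)$ for some $V$, then Theorem \ref{criterion} shows that the lower bound fails for this operator. This proves the claim.

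Each $V$ contains a ball of radius $\rho/(2K)$, so $L^3\lesssim K^2$. Proposition \ref{third} gives the required lower bound on $\log\bar c$.

For the upper bound, let $V$ be a sector from Example \ref{sector} over a cap of radius comparable to $1/K$. For bounded $K$, take the ball instead. Then $j_{\nu,1}\asymp K$ and $\log c_\Lambda\le\log c_*\lesssim K^{-2/3}$. The test function $v=\sin(\pi z/\ell)\Theta(\omega)$, $0<z<\ell$, gives
$$\lambda^*(c)\le\nu^2+\pi^2/\ell^2\le j_{\nu,1}^2+\pi^2/\ell^2.$$
At $c=c_\Lambda$ this yields $\sqrt{\Lambda^2-1}\,\log c_\Lambda\le\pi/j_{\nu,1}\lesssim1/K$. The two bounds together finish the proof.
\end{proof}

\section{Appendix}

We prove the claim about $\R^3$ in Example \ref{plane}. Cranston and McConnell \cite{CM} constructed a bounded domain $W\subseteq\R^3$ and a positive harmonic function $h$ on $W$ for which $h$-conditioned Brownian motion has infinite mean lifetime. In terms of the Green function $G^0$ of $W$, this says that $\int G^0(x_0,y)h(y)\,dy=\infty$ for some $x_0$.

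Let $B'$ and $B$ be balls with $\overline{B'}\subseteq B$ and $\overline B\subseteq W$, and let $V=W\setminus\overline{B'}$. Suppose that $\varphi_V\lesssim\varphi_W$. Let $\sigma$ be the hitting time of $\overline B$. Since $\lambda_{W\setminus\overline B}>\lambda_W$, optional stopping gives, for $x\in W\setminus\overline B$,
$$\varphi_W(x)\lesssim\mathbb E^x[e^{\lambda_W\sigma};\sigma<\tau_W],\qquad\mathbb E^x[e^{\lambda_V\sigma};\sigma<\tau_W]\lesssim\varphi_V(x).$$
H\"older's inequality with $\beta=\lambda_W/\lambda_V<1$ yields $\varphi_W(x)\lesssim\varphi_V(x)^\beta\,\mathbb P^x(\sigma<\tau_W)^{1-\beta}$. Hence $\varphi_W(x)\lesssim\mathbb P^x(\sigma<\tau_W)$, and so $\varphi_W\lesssim G^0\one_B$ on $W$.

Write $h$ as an increasing limit of Green potentials $h_k=G^0\mu_k$. Then
$$\lambda_W\int\varphi_Wh_k=\int\varphi_W\,d\mu_k\lesssim\int G^0\one_B\,d\mu_k=\int_Bh_k\le\int_Bh.$$
So $\int\varphi_Wh<\infty$. By the maximum principle, $G^0(x_0,\cdot)\lesssim\varphi_W$ outside a small ball about $x_0$. This contradicts the choice of $h$. Thus $\varphi_V/\varphi_W$ is unbounded.

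\end{document}
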